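\documentclass[a4paper,12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Esp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\un}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\sz}[1]{\langle #1\rangle}

\title{\bf Excursions of the integral of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob determined the stationary excursion measure of the integrated Brownian motion and proved that it is invariant under time-reversal. We extend this theorem to the integral of an arbitrary L\'evy process, in any dimension, and to excursions away from a hypersurface. We then study the long excursions when the L\'evy process is real and attracted to a strictly stable law charging both half-lines. Their lifetime has a regularly varying tail with the exponent of Profeta and Simon, which proves the conjectured universality of that exponent. Their scaling limit is a single measure, which generalizes It\^o's measure of the reflected Langevin process. Time-reversal also gives the exact tail $ct^{-1/4}$ for every centered L\'evy process with finite nonzero variance.
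\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous \'etendons \`a l'int\'egrale d'un processus de L\'evy quelconque le th\'eor\`eme de Jacob sur la mesure d'excursion stationnaire. Dans le domaine d'attraction d'une loi strictement stable chargeant les deux demi-droites, nous obtenons la queue de la dur\'ee des excursions ainsi que leur limite d'\'echelle.
\end{abstract}

\noindent{\bf Key words.} Integrated L\'evy process, excursion measure, time-reversal, persistence, harmonic function.

\section{Introduction}

Consider a particle whose velocity is a L\'evy process $L$ shifted by a constant:
$$W_t=u+L_t,\qquad Y_t=x+\int_0^tW_s\,ds .$$
As in the Brownian case, we call $Y$ the Langevin process and $Z=(Y,W)$ the Kolmogorov process. When $L$ is a real Brownian motion, the main theorem of Jacob \cite{Jacob} says that the stationary excursion measure $Q_{ex}$ of $Y$, in the sense of Pitman \cite{Pitman}, is obtained by choosing the initial velocity according to $|u|\,du$, and that $Q_{ex}$ is invariant under time-reversal. His second theorem says that the excursions with a small initial velocity approximate It\^o's measure of the reflected process of Bertoin \cite{Bertoin}. Both proofs use results specific to Brownian motion. Our aim is to remove this restriction.

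Related work goes in two directions. On the stationary side, Leli\`evre, Ramil and Reygner \cite{LRR} found the invariant law of the successive crossings of a hypersurface for ergodic Langevin diffusions, and proved their reversibility in the conservative case. Borovkov and Last \cite{BL} gave a Rice formula for piecewise smooth processes. On the side of long excursions, Profeta and Simon \cite{PS} proved that for a strictly stable $L$ the probability that $Y$ stays positive up to time $t$ lies between two multiples of $t^{-\theta}$, with an explicit $\theta$. The conjecture that this probability is $t^{-\theta+o(1)}$ in the whole domain of attraction is stated as open by Berger, B\'ethencourt and Tardif \cite[Section 1.2]{BBT}, whose own results require that the velocity never jump across zero. The exponent $1/4$ is known for L\'evy processes with exponential moments \cite{AD}. For random walks, the order $n^{-1/4}$ is known under a second moment \cite{DDG}, and an equivalent under a moment of order $2+\delta$ \cite{DW}. See also \cite{BDW} for the corresponding invariance principles and \cite{Vysotsky} for some special one-sided walks.

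We first show that Jacob's main theorem holds for every L\'evy process in $\Real^d$ and every closed $C^1$ hypersurface, with no assumption of symmetry, moments or densities (Theorem \ref{th1}). This part is short. Most of the paper is about the long excursions in dimension one, for $L$ in a stable domain of attraction. We prove that the survival probability from $z$ is equivalent to $h(z)t^{-\theta}$ times a slowly varying function, where $h$ is harmonic (Theorem \ref{th2}). This settles the conjecture in a stronger form, and improves on \cite{PS} even for stable processes. Combining this with time-reversal, we obtain a necessary and sufficient condition for an explicit equivalent, which holds in particular when the variance is finite (Theorem \ref{th3}). Finally we identify the scaling limit of the excursions (Theorem \ref{th4}). The approximations of Bertoin and Jacob are two Brownian instances of this last result.

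\section{Preliminaries}

Let $L$ be a c\`adl\`ag L\'evy process with $L_0=0$, and put $A_t=\int_0^tL_s\,ds$. We write $\Prob_z$ for the law of $Z$ started from $z=(x,u)$. When several starting points are involved, we build all the processes from the same $L$ and indicate the starting point by a superscript.

The rest of this section is about $d=1$ and is used from Section \ref{long} on. Let $H=[0,\infty)\times\Real$, with the coordinatewise order and the maximum norm. For $z\in H$ put
$$\zeta=\inf\{t>0:Y_t\le0\},\qquad q(z,t)=\Prob_z(\zeta>t),\qquad p(t)=q((1,0),t).$$
If $x>0$ or $u>0$, then $\zeta$ is the first positive zero of $Y$. The function $q$ is nondecreasing in $z$. We let $D$ be the set of $z\in H$ such that $q(z,t)>0$ for all $t$. Our hypothesis is:

\begin{quote}
{\bf (A)} As $t\to\infty$, $L_t/a(t)$ converges in law to $S_1$, where $a$ is a positive function and $S$ is a strictly $\alpha$-stable process with $\alpha\in(0,2]$ and $\rho:=\Prob(S_1>0)\in(0,1)$.
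\end{quote}

The function $a$ is then regularly varying with index $1/\alpha$. We take it to be an increasing homeomorphism of $[0,\infty)$, with inverse $b$, and we use the standard properties of regular variation \cite{BGT} freely. The processes $L^{(t)}=(L_{ts}/a(t))_{s\ge0}$ converge in law to $S$ for Skorokhod's $J_1$ topology. Define
$$\Lambda_t(x,u)=(ta(t)x,\,a(t)u),\qquad e_t=\Lambda_t(1,1),\qquad \sz z=\inf\{t\ge1:|\Lambda_t^{-1}z|\le1\}.$$
Thus $\sz z$ is the time scale of the point $z$, and $\sz z\le t$ implies $z\le e_t$. The process $Z^{(t)}=(\Lambda_t^{-1}Z_{ts})_{s\ge0}$ is a Kolmogorov process driven by $L^{(t)}$. A star indicates that $L$ and $a(t)$ are replaced by $S$ and $t^{1/\alpha}$. We set
$$\theta=\frac{1-\rho}{1+\alpha\rho}\in(0,1),$$
and fix $\beta,\gamma$ with $\theta<\beta<\gamma<1$. The letters $c,C$ denote positive constants which may depend on $L,a,\beta,\gamma$ and may change from line to line.

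We shall use three known results.

\medskip\noindent{\bf The stable exponent.} By Theorem A of \cite{PS}, applied to $-S$,
\begin{equation}\label{PS}
ct^{-\theta}\le p^*(t)\le Ct^{-\theta},\qquad t\ge1 .
\end{equation}

\noindent{\bf The support property.} A real L\'evy process which has unbounded variation, or arbitrarily small jumps of both signs, stays in $(-\eps,\eps)$ during $[0,T]$ with positive probability, for all $\eps,T>0$ (see \cite{Simon}). This applies to $S_t-kt$ for every real $k$. By piecewise linear approximation, $S$ stays uniformly close on $[0,T]$ to any given continuous function vanishing at $0$, with positive probability. Hence $(A_1^*,S_1)$ has support $\Real^2$. Moreover, if $z\in H$ has $x>0$ or $u>0$, then $\Prob^*_z(Z_T\in\cdot\,,\zeta>T)$ has support $H$.

\medskip\noindent{\bf Harris' inequality.} Nondecreasing functions of independent real variables are associated, and association is preserved by limits in law \cite{EPW}. The variables $L_t$, $Y_t$, $\inf_{[0,t]}L$ and $\min_{[\eps,t]}Y$ are limits of nondecreasing functions of the increments of $L$ along finite grids. Increasing events defined through these variables are therefore positively correlated. Letting $\eps\downarrow0$, this includes the event $\{\zeta>t\}$.

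\section{Stationary process with L\'evy velocity}

Here and in Section \ref{stat}, $L$ is an arbitrary L\'evy process in $\Real^d$.

\subsection{Translation and time-reversal}

Extend $L$ to negative times by $L_{-t}=-L'_{t-}$, where $L'$ is an independent copy of $L$. The formulas defining $Z$ then make sense for $t\in\Real$, and we keep the notation $\Prob_z$. Put
$$\Prob_\lambda=\int_{\Real^{2d}}dz\,\Prob_z,\qquad \mathbb M=\int_{\Real^d}du\,\Prob(u+L\in\cdot\,).$$
We write $\Theta_t$ for the time shift by $t$.

\begin{lemma}\label{dual}
The measures $\mathbb M$ and $\Prob_\lambda$ are invariant under the shifts. The map $Z\mapsto(Y_{-t},-W_{(-t)-})_{t\in\Real}$ sends $\Prob_{x,u}$ to $\Prob_{x,-u}$, and so preserves $\Prob_\lambda$.
\end{lemma}

\begin{proof}
Given $L$, the maps $u\mapsto W_t$ and $(x,u)\mapsto Z_t$ preserve Lebesgue measure. The shifted process is driven by $L_{t+\cdot}-L_t$, which has the law of $L$. This proves the first claim. The map in the second claim changes $u$ into $-u$ and exchanges $L$ and $L'$.
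\end{proof}

Reversing time changes the sign of the increments of $L$, and so does reversing the velocity. The two signs cancel, which is why $L$ need not be symmetric.

\subsection{Crossings of a hypersurface}

Let $\Sigma$ be an embedded $C^1$ hypersurface which is a closed subset of $\Real^d$. We write $dy$ for its surface measure and $\vec n(y)$ for a unit normal at $y$. When $d=1$ we take $\Sigma=\{0\}$, with $dy$ the Dirac mass. The next lemma is a formula of Rice type, and its proof by the area formula is the usual one for such formulas.

\begin{lemma}\label{rice}
For every nonnegative measurable functional $G$,
$$\Esp_\lambda\sum_{t:\,Y_t\in\Sigma}G(t,\Theta_tZ)=\int_\Real dt\int_\Sigma dy\int_{\Real^d}du\,|u\cdot\vec n(y)|\;\Esp_{y,u}\,G(t,Z).$$
Moreover, $\Prob_\lambda$-almost everywhere the set $\{t:Y_t\in\Sigma\}$ is locally finite, and at each of its points $W$ is continuous and transversal to $\Sigma$.
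\end{lemma}

\begin{proof}
Write $[x,W]$ for the path with velocity $W$ and position $x$ at time $0$. Fix $W$. The map $(t,y)\mapsto y-\int_0^tW_s\,ds$, from $\Real\times\Sigma$ to $\Real^d$, is locally Lipschitz. Its Jacobian is $|W_t\cdot\vec n(y)|$ almost everywhere. The preimages of $x$ are the times and places at which $[x,W]$ visits $\Sigma$. The area formula \cite[Section 3.2]{Federer} gives
$$\int dx\sum_{t:\,Y_t\in\Sigma}G(t,\Theta_t[x,W])=\int dt\int_\Sigma dy\,|W_t\cdot\vec n(y)|\,G(t,[y,\Theta_tW]).$$
Integrate with respect to $\mathbb M$ and use its shift invariance to get the formula.

If $G$ is the indicator that $W_{0-}\ne W_0$ or $W_0\cdot\vec n(Y_0)=0$, the right-hand side vanishes. So every visit is a transversal crossing at a continuity time of $W$. Such a visit is isolated, and the set of visits is closed.
\end{proof}

\section{Excursions of the stationary process}

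\subsection{The stationary measure and its time-reversal}\label{stat}

In this subsection $\zeta=\inf\{t>0:Y_t\in\Sigma\}$, which may be infinite. We write $X=((Z_{s\wedge\zeta})_{s\ge0},\zeta)$ for the stopped path together with its lifetime, and $\Prob^\partial_z$ for the law of $X$ under $\Prob_z$. If $\zeta<\infty$, the reversed excursion $\widehat X$ has lifetime $\zeta$ and path $(Y_{\zeta-s},-W_{(\zeta-s)-})_{0\le s\le\zeta}$, with the convention $W_{0-}=W_0$.

\begin{definition}
Following \cite{Pitman,Jacob}, the stationary excursion measure is
$$Q_{ex}(\cdot)=\Esp_\lambda\,\#\{t\in(0,1):Y_t\in\Sigma,\ X\circ\Theta_t\in\cdot\,\}.$$
\end{definition}

\begin{theorem}\label{th1}
Let $L$ be any L\'evy process in $\Real^d$, and let $\Sigma$ be as above.

1) We have
$$Q_{ex}=\int_\Sigma dy\int_{\Real^d}du\,|u\cdot\vec n(y)|\;\Prob^\partial_{y,u}.$$

2) The restriction of $Q_{ex}$ to $\{\zeta<\infty\}$ is invariant under $X\mapsto\widehat X$.

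3) For every nonnegative measurable function $G$,
\begin{equation}\label{exit}
\int_{\Real^{2d}}dz\,\Esp_z\big[G(\zeta,Y_\zeta,-W_\zeta);\zeta<\infty\big]=\int_0^\infty Q_{ex}\big[G(t,Y_0,W_0);\zeta>t\big]\,dt .
\end{equation}
\end{theorem}

For a real Brownian motion, all excursions are finite and the first two statements are Theorem 1 of \cite{Jacob}. The third is then an integrated form of an identity of Lachal \cite{Lachal}.

\begin{proof}
1) Apply Lemma \ref{rice} to $\un_{\{0<t<1\}}F(X)$.

2) Let $F\ge0$, and let $(g,g')$ run over the bounded excursion intervals of $Y$. By Lemma \ref{rice} and 1),
$$\Esp_\lambda\sum_{(g,g')}F(X\circ\Theta_g)\un_{\{0<g'<1\}}=\int_\Real Q_{ex}[F;0<t+\zeta<1]\,dt=Q_{ex}[F;\zeta<\infty].$$
By Lemma \ref{dual}, the left-hand side also equals
$$\Esp_\lambda\sum_{(g,g')}F(\widehat X\circ\Theta_g)\un_{\{-1<g<0\}}=Q_{ex}[F(\widehat X);\zeta<\infty].$$

3) Apply Lemma \ref{rice} to
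$$\un_{\{t>0\}}\un_{\{Y_s\notin\Sigma\text{ for }-t\le s<0\}}\,G(t,Y_0,-W_0).$$
Since $\Sigma$ is Lebesgue-null, the sum reduces to the term $t=\zeta$. By Lemma \ref{dual}, the expectation on the right is $G(t,y,-u)\Prob_{y,-u}(\zeta>t)$ for $t>0$. It remains to change $u$ into $-u$.
\end{proof}

\subsection{Long excursions and the harmonic function}\label{long}

From now on $d=1$, hypothesis (A) is in force, and we use the notation of Section 2. By Theorem \ref{th1}, $Q_{ex}(W_0\in du,\zeta>t)=u\,q((0,u),t)\,du$ for $u>0$. The next theorem gives the behavior of this density for large $t$. Negative excursions are covered by changing $L$ into $-L$.

\begin{theorem}\label{th2}
Assume {\rm(A)}.

1) The function $p$ is regularly varying with index $-\theta$. If $L=S$, then $t^\theta p(t)$ has a positive finite limit.

2) For every $z\in H$, the limit $h(z)=\lim_{t\to\infty}q(z,t)/p(t)$ exists and is finite. It is positive exactly on $D$, and $h(z)=\Esp_z[h(Z_s);\zeta>s]$ for all $s>0$.

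3) There is a probability measure $\pi$ on $H$, depending only on $S$, such that for every $z\in D$ the law $\pi_t^z$ of $\Lambda_t^{-1}Z_t$ under $\Prob_z(\,\cdot\,|\,\zeta>t)$ converges weakly to $\pi$.
\end{theorem}

Limits of the kind in 3) are known for isotropic stable processes in cones \cite{BPW}, where estimates of the heat kernel are available. We rely instead on the order structure, through three technical lemmas whose proofs are in the Appendix. The first one controls a single time scale.

\begin{lemma}\label{cont}
Let $t_n\to\infty$ and $z_n\to z$ in $H$. The law of $(Z^{(t_n)},\zeta/t_n)$ under $\Prob_{\Lambda_{t_n}z_n}$ converges to that of $(Z,\zeta)$ under $\Prob^*_z$. Under $\Prob^*_z$, the time $\zeta$ is finite, has no atom in $(0,\infty)$, and is a continuity time of $Z$.
\end{lemma}

In particular, for $T>0$ and $f$ bounded and continuous, $\Esp_{\Lambda_tz}[f(Z^{(t)}_T);\zeta>tT]$ converges locally uniformly on $H$ to $\Esp_z^*[f(Z_T);\zeta>T]$, and this limit is continuous in $z$.

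The second lemma shows that a path which survives up to time $t$ is then at scale $t$.

\begin{lemma}\label{bounds}
$\bullet$ The set $D$ contains every nonzero $z\ge(0,0)$, and $(1,-v)$ for small $v>0$. There is $c_0>0$ such that, for all $z\in D$,
\begin{equation}\label{sep}
\inf_{t\ge0}\frac{q(z,t)}{p(t)}>0,\qquad\liminf_{t\to\infty}\Prob_z(Z_t\ge e_t\,|\,\zeta>t)\ge c_0 .
\end{equation}

$\bullet$ We have
\begin{align}
p(t)&\ge c\,(s/t)^\beta p(s),&&1\le s\le t,\label{low}\\
q(z,t)&\le C\,(1+\sz z/s)^\beta\,p(t)/p(s),&&z\in H,\ s\ge1,\ t\ge0,\label{up}\\
\Prob\big(\textstyle\sup_{[0,t]}|L|>a(r)\big)&\le C\,t/r,&&r\ge1,\ t\ge0.\label{free}
\end{align}

$\bullet$ There is $C_0$ such that, for $z\in H$, $\sz z\le s\le t$ and $r\ge C_0t$,
\begin{align}
\Prob_z\Big(\sup_{v\le\zeta\wedge t}\sz{Z_v}>r\Big)&\le C\,\frac tr\,\frac{p(t)}{p(s)},\label{tail}\\
\Esp_z\big[(1+\sz{Z_t}/t)^\gamma;\zeta>t\big]&\le C\,\frac{p(t)}{p(s)}.\label{mom}
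\end{align}
\end{lemma}

The third lemma says that a small change of the starting point has a small effect on survival, uniformly over all later time scales.

\begin{lemma}\label{stab}
Let $K\subset H$ be compact and $\eps>0$. There exist $\eta,R,s_0>0$ such that, for $z,z'\in K$ with $|z-z'|\le\eta$, $s\ge s_0$ and $t\ge Rs$,
$$\Prob\big(\{\zeta^{\Lambda_sz}>t\}\,\triangle\,\{\zeta^{\Lambda_sz'}>t\}\big)\le\eps\,\frac{p(t)}{p(s)}.$$
\end{lemma}

We first construct $\pi$. As in Lamperti's transformation, we observe the stable Kolmogorov process on a logarithmic time scale. Define a positive kernel $U$ on $H$ by the case $n=1$ of
$$U^nf(z)=2^{n\theta}\,\Esp^*_z\big[f\big((\Lambda^*_{2^n})^{-1}Z_{2^n-1}\big);\zeta>2^n-1\big],\qquad n\ge1 .$$
The formula for the iterates follows from scaling and the Markov property. By \eqref{PS} and \eqref{up},
\begin{equation}\label{Un}
U^n1(z)\le C(\sz z^*)^\beta\quad\text{on }H,\qquad U^n1(z)\ge c\quad\text{for }z\ge(1,0).
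\end{equation}

\begin{proposition}\label{erg}
There is a probability measure $\pi$ on $H$, integrating $(\sz\cdot^*)^\gamma$, such that $\pi U=\pi$. If $f$ is bounded and Lipschitz and $\pi(f)=0$, then $U^nf\to0$ locally uniformly on $H$.
\end{proposition}

\begin{proof}
In this proof $L=S$, and we drop the stars. The measures $U^n((1,0),\cdot)$ have masses bounded above and below, by \eqref{Un}. Their integrals of $\sz\cdot^\gamma$ are bounded, by \eqref{mom} and \eqref{PS}. Their Ces\`aro means therefore have a nonzero weak limit point, which integrates $\sz\cdot^\gamma$. This limit is invariant, because $U$ preserves bounded continuous functions by Lemma \ref{cont}. Let $\pi$ be its normalization. Since $\pi=\pi U$, it is carried by $\{x>0\}$, and it has support $H$ by the support property.

Let $f$ be as in the statement, and put $t=2^n-1$. Since $|\Lambda_{2^n}^{-1}(Z^z_t-Z^{z'}_t)|\le|z-z'|$, we have
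$$|U^nf(z)-U^nf(z')|\le2^{n\theta}\|f\|_\infty\Prob\big(\{\zeta^z>t\}\triangle\{\zeta^{z'}>t\}\big)+\mathrm{Lip}(f)\,|z-z'|\,U^n1(z).$$
By scaling and Lemma \ref{stab}, the probability is at most $\eps\,p(st)/p(s)\le C\eps t^{-\theta}$ when $z,z'\in K$, $|z-z'|\le\eta$ and $t\ge R$. Only finitely many $n$ have $t<R$, and each $U^nf$ is continuous. So $(U^nf)$ is bounded and equicontinuous on compact sets.

We conclude by a classical argument for positive contractions. Let $g$ be a locally uniform limit of a subsequence $U^{n_k}f$. By \eqref{Un} the convergence also holds in $L^1(\pi)$, so $\pi(g)=0$. As $U$ is a contraction of $L^1(\pi)$, the sequence $\pi(|U^nf|)$ is nonincreasing. Its limit is equal both to $\pi(|g|)$ and to $\pi(|Ug|)$. Hence $\pi(U|g|-|Ug|)=0$, and $|Ug(z)|=U|g|(z)<\infty$ for some $z$ with $x>0$. The measure $U(z,\cdot)$ has support $H$, so the continuous function $g$ does not change sign. Since $\pi(g)=0$ and $\pi$ has support $H$, we get $g=0$.
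\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We begin with 3). Fix $z\in D$. By \eqref{sep} and \eqref{mom},
\begin{equation}\label{cmom}
\sup_{t\ge\sz z}\Esp_z\big[(1+\sz{Z_t}/t)^\gamma\,\big|\,\zeta>t\big]=:C_z<\infty .
\end{equation}
For fixed $R\ge1$ and large $t$, the inequality $\sz w\le Rt$ implies $\sz{\Lambda_t^{-1}w}^*\le2R$. Thus $(\pi_t^z)$ is tight as $t\to\infty$. Let $\mathcal M$ be the set of its limit points. By \eqref{cmom} and \eqref{sep}, every $\mu\in\mathcal M$ satisfies
\begin{equation}\label{M}
\mu(\sz\cdot^*>2R)\le C_zR^{-\gamma}\quad(R\ge1),\qquad\mu\big(\{w\ge(1,1)\}\big)\ge c_0 .
\end{equation}
For $k>1$ and $f$ bounded and continuous, the Markov property gives
\begin{equation}\label{step}
\frac{q(z,kt)}{q(z,t)}\,\pi^z_{kt}(f)=\int\pi_t^z(dw)\,\Esp_{\Lambda_tw}\big[f(\Lambda_{kt}^{-1}Z_{(k-1)t});\zeta>(k-1)t\big].
\end{equation}
By Lemma \ref{cont}, the integrand converges boundedly and locally uniformly to
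$$\Esp^*_w\big[f((\Lambda_k^*)^{-1}Z_{k-1});\zeta>k-1\big].$$
Let $\mu=\lim\pi^z_{t_j}$ and $n\ge1$. Along a subsequence, $\pi^z_{2^{-n}t_j}$ converges to some $\mu'\in\mathcal M$. Applying \eqref{step} with $k=2^n$, to $f$ and to $1$, we get
$$\mu(f)=\frac{\mu'(U^nf)}{\mu'(U^n1)}.$$
Take $f$ bounded and Lipschitz with $\pi(f)=0$. By \eqref{Un} and \eqref{M}, the denominator is at least $cc_0$. By Proposition \ref{erg}, \eqref{Un}, \eqref{M} and $\beta<\gamma$, the numerator tends to $0$ as $n\to\infty$, uniformly in $\mu'\in\mathcal M$. Hence $\mu(f)=0$, and $\mu=\pi$.

\medskip
1) Taking $f=1$ in \eqref{step}, we now see that $q(z,kt)/q(z,t)$ converges to $\pi(q^*(\cdot,k-1))>0$ for every $k>1$. So $q(z,\cdot)$ is regularly varying. For $k=2$ the limit is $2^{-\theta}\pi(U1)=2^{-\theta}$, so the index is $-\theta$. This applies to $p$, and it also shows that
\begin{equation}\label{qs}
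\pi\big(q^*(\cdot,k-1)\big)=k^{-\theta},\qquad k>1 .
\end{equation}
The statement about $L=S$ will follow from 2).

\medskip
2) Clearly $h=0$ outside $D$. Let $z\in D$, and put
$$r(t)=\frac{q(z,t)}{p(t)},\qquad g_{s,t}(w)=q(\Lambda_sw,t)\,\frac{p(s)}{p(t)} .$$
The function $r$ is bounded above and below, by \eqref{up} and \eqref{sep}. Fix $s$ and let $t\to\infty$. By the Markov property and regular variation,
$$\pi_s^z(g_{s,t})=\frac{q(z,s+t)\,p(s)}{q(z,s)\,p(t)}=\frac{r(t)}{r(s)}+o(1),\qquad\pi_s^{(1,0)}(g_{s,t})=1+o(1).$$
By 3), we can choose variables $V_s,V'_s$ with laws $\pi^z_s,\pi_s^{(1,0)}$ such that $V_s-V'_s\to0$ in probability. These laws are tight as $s\to\infty$. So Lemma \ref{stab} gives, for every $\eps>0$,
$$\lim_{s\to\infty}\limsup_{t\to\infty}\Prob\big(|g_{s,t}(V_s)-g_{s,t}(V'_s)|>\eps\big)=0 .$$
By \eqref{up} and \eqref{cmom}, the variables $g_{s,t}(V_s)$ and $g_{s,t}(V'_s)$ are bounded in $L^{\gamma/\beta}$, uniformly in $t$ and in large $s$. Therefore
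$$\lim_{s\to\infty}\limsup_{t\to\infty}|r(t)/r(s)-1|=0,$$
and $r$ has a positive finite limit.

For harmonicity, let $t\to\infty$ in
$$\frac{q(z,s+t)}{p(t)}=\Esp_z\Big[\frac{q(Z_s,t)}{p(t)};\zeta>s\Big].$$
By \eqref{up} the integrand is at most $C\sz{Z_s}^\beta$, which is integrable on $\{\zeta>s\}$ by \eqref{tail}.

Finally, divide \eqref{qs} by $p^*(k-1)$ and let $k\to\infty$. The same domination gives $t^\theta p^*(t)\to1/\pi(h^*)\in(0,\infty)$.
\end{proof}

\subsection{Exact order of the lifetime}

We now use the time-reversal formula \eqref{exit} to study the slowly varying part of $p$. Let $\Pi$ be the L\'evy measure of $L$.

\begin{theorem}\label{th3}
Assume {\rm(A)} with $\alpha>1$. Then $\ell(t):=p(t)\sqrt{t/a(t)}$ has a finite limit as $t\to\infty$. The limit is positive if and only if
\begin{equation}\label{crit}
\int_1^\infty b(y)\,\Pi(dy)<\infty .
\end{equation}
\end{theorem}

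When $L$ is centered with finite variance, $b(y)$ is a multiple of $y^2$, so \eqref{crit} holds. This gives:

\begin{corollary}
If $\Esp L_1=0$ and $0<\Esp L_1^2<\infty$, there is $c>0$ such that $t^{1/4}\,\Prob_z(\zeta>t)\to c\,h(z)$ for every $z\in H$.
\end{corollary}

\noindent{\bf Remark.} The slowly varying factor in Theorem \ref{th2} cannot be dropped, even if $a(t)=t^{1/\alpha}$. Take $1<\alpha<2$ and a centered $L$ with L\'evy density $|y|^{-1-\alpha}$ for $y<0$, $y^{-1-\alpha}/\log y$ for $y>2$, and zero elsewhere. Then $\rho=1/\alpha$ and $\theta=(\alpha-1)/(2\alpha)$. Condition \eqref{crit} fails, so $t^\theta p(t)\to0$.

\medskip
The idea of obtaining a product of two survival probabilities by splitting the path at its extremum is due to Dembo, Ding and Gao \cite{DDG}. We split at the first zero of a path whose minimum lies in $(-1,0]$, which allows us to use Theorem \ref{th1}.

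\begin{proof}[Proof of Theorem \ref{th3}]
We evaluate in two ways the quantity
$$I(T)=\int_{x>0}dz\;\Prob_z\Big(T<\zeta\le2T,\ \min_{[0,3T]}Y>-1\Big).$$

$\bullet$ We first show that $I(T)/a(T)$ converges to some $c_*\in(0,\infty)$. Put $M_t(u)=\max_{s\le t}(-us-A_s)$. The event above reads $M_T\vee(M_{3T}-1)<x\le M_{2T}$. Integrating in $x$ gives
$$\frac{I(T)}{a(T)}=\Esp\int_\Real\psi_T(a(T)w)\,dw,\qquad\psi_T=\big(\min\{M_{2T}-M_T,\ 1-(M_{3T}-M_{2T})\}\big)^+ .$$
We have $0\le\psi_T\le1$. Also $\psi_T(u)=0$ if $|u|>\sup_{[0,3T]}|L|+1/T$, because then either $M_{2T}=0$ or $M_{3T}-M_{2T}>1$. By \eqref{free} and Potter's bounds, for $1<\alpha'<\alpha$,
$$\Prob\Big(\sup_{[0,3T]}|L|>ya(T)\Big)\le Cy^{-\alpha'},\qquad y,T\ge1 .$$
So the integrals in $w$ form a uniformly integrable family.

Along any sequence $T\to\infty$, we may assume by Skorokhod's representation that $L^{(T)}\to S$ almost surely. For almost every $w$, the function $s\mapsto-ws-A^*_s$ has a unique maximizer $\tau(w)$ on $[0,3]$, since its maximum is convex, hence almost everywhere differentiable, in $w$. Moreover $\tau(w)\in\{1,2\}$ forces $w\in\{-S_1,-S_2\}$. Since $Ta(T)\to\infty$, it follows that $\psi_T(a(T)w)\to\un_{\{1<\tau(w)<2\}}$ for almost every $w$. Hence
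$$I(T)/a(T)\to c_*:=\int_\Real\Prob(1<\tau(w)<2)\,dw<\infty,$$
and $c_*>0$ by the support property.

\medskip
$\bullet$ Next, apply the strong Markov property at $\zeta$, and then \eqref{exit} with
$$G(t,0,v)=\un_{\{T<t\le2T,\ v>0\}}\,q((1,-v),3T-t).$$
This gives $I(T)=Tp(T)^2\int_0^\infty j_T(v)\,dv$, where
$$j_T(v)=v\int_1^2\frac{q((0,v),sT)\;q((1,-v),(3-s)T)}{p(T)^2}\,ds .$$
Consequently
\begin{equation}\label{key}
\ell(T)^2\int_0^\infty j_T(v)\,dv\longrightarrow c_* .
\end{equation}
By Theorem \ref{th2} and \eqref{up}, $j_T(v)$ converges, boundedly on bounded sets, to
$$j(v)=v\,h(0,v)\,h(1,-v)\int_1^2(s(3-s))^{-\theta}ds .$$
Put $J=\int_0^\infty j$. Lemma \ref{bounds} shows that $J>0$. By Fatou's lemma, $\ell$ is bounded on $[1,\infty)$, and $\ell\to0$ if $J=\infty$.

\medskip
$\bullet$ Suppose that \eqref{crit} fails. We show that $J=\infty$. By \eqref{up}, $h(w)\le C(1+\sz w/s)^\beta/p(s)$. Split according to whether $\sz{Z_s}\le Rs$, and use \eqref{mom}. For large $s$ this gives
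$$1=\Esp_{1,0}[h(Z_s);\zeta>s]\le p(s)\,h(e_{Rs})+CR^{\beta-\gamma}.$$
Fixing a large $R$ and using \eqref{low}, we get $h(e_s)\ge c/p(s)$ for large $s$. By harmonicity, Lemma \ref{cont} and the support property,
$$h(0,a(s))\ge\Prob_{0,a(s)}(\zeta>s,\,Z_s\ge e_s)\,h(e_s)\ge c/p(s).$$
As $\ell$ is bounded, we obtain $h(0,v)^2\ge c\,b(v)/v$ for large $v$.

Now start from $(1,-v)$. Consider the event that, during $[0,1/(2v)]$, the process $L$ has a jump larger than $3v$, while $L$ with its jumps larger than $1$ removed stays above $-v$. For large $v$ its probability is at least $c\,\Pi((3v,\infty))/v$. On this event $\zeta>1/(2v)$ and $Z_{1/(2v)}\ge(0,v)$. So $h(1,-v)\ge c\,\Pi((3v,\infty))\,h(0,v)/v$. For a large $v_0$ we deduce
$$J\ge c\int_{v_0}^\infty\Pi((3v,\infty))\frac{b(v)}v\,dv\ge c\int_{6v_0}^\infty\Pi(dy)\int_{y/6}^{y/3}\frac{b(v)}v\,dv=\infty .$$

$\bullet$ Suppose that \eqref{crit} holds. Put $\xi=\sup_{0\le s\le s'\le1}(L_{s'}-L_s)$. This variable is at most the sum of the jumps larger than $1$ on $[0,1]$, plus twice the uniform norm on $[0,1]$ of a L\'evy process with bounded jumps. The second term has all moments. The function $1\vee b$ is submultiplicative up to a constant, so \eqref{crit} and \cite[Theorem 25.3]{Sato} show that the first term has a finite $b$-moment. Thus $\Esp\,b(2\xi)<\infty$.

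Let $\xi_v=\sup_{[0,2/v]}L$. Cutting $[0,1]$ into blocks gives
$$\Prob(\xi\le y)\le\Prob(\xi_v\le y)^{\lfloor v/2\rfloor}.$$
Hence $\Prob(\xi_v>y)\le(C/v)\,\Prob(\xi>y)$ for large $v$ and all $y\ge v/2$.

For $T\ge2$, define the nondecreasing function $\phi_T(y)=q((1,y),T-1)/p(T)$. To survive from $(1,-v)$, the process $L$ must exceed $v/2$ before time $2/v$. At the first time it does so, $Z\le(1,\xi_v)$. So, for large $v$,
$$\frac{q((1,-v),T)}{p(T)}\le\Esp[\phi_T(\xi_v);\xi_v>v/2]\le\frac Cv\,\Esp[\phi_T(\xi);\xi>v/2].$$
Since also $q((0,v),T)\le p(T)\phi_T(v)$, we get for large $R$
$$\int_R^\infty j_T\le C\,\Esp\big[2\xi\,\phi_T(2\xi)^2;2\xi>R\big].$$
Let $\ell_*(T)=\inf_{[1,T]}\ell$. For large $y$, put $r=b(y)\wedge T$. Then \eqref{up} and $q\le1$ give $\phi_T(y)\le C/p(r)$. The function $r/a(r)$ is regularly varying with positive index, so
$$y\,\phi_T(y)^2\le\frac{C\,y\,r}{a(r)\,\ell(r)^2}\le\frac{C\,b(y)}{\ell_*(T)^2}.$$
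We have proved that
\begin{equation}\label{rest}
\int_R^\infty j_T\le\frac{\eps(R)}{\ell_*(T)^2},\qquad\text{where }\eps(R)=C\,\Esp[b(2\xi);2\xi>R]\xrightarrow[R\to\infty]{}0 .
\end{equation}
If $\ell_*(T)\to0$, there is a sequence $T_n\to\infty$ with $\ell(T_n)\le2\ell_*(T_n)$. Along this sequence, \eqref{key} and \eqref{rest} give $c_*\le4\eps(R)$ for all large $R$, which is false. So $\ell_*$ is bounded below. Now \eqref{rest} shows that $\int j_T\to J<\infty$, and \eqref{key} gives $\ell(T)\to\sqrt{c_*/J}>0$.
\end{proof}

\section{Excursions started at rest}

Let $\E$ be the set of pairs $(\omega,\zeta)$, where $\zeta\in[0,\infty)$ and $\omega$ is a c\`adl\`ag path in $\Real^2$ stopped at $\zeta$. We give it the metric $d_{J_1}(\omega,\omega')+|\zeta-\zeta'|$, where $d_{J_1}$ is a metric for the $J_1$ topology that is bounded by the uniform distance. The sets
$$N_\eps=\{\zeta\le\eps,\ \sup|\omega|\le\eps\}$$
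form a basis of neighborhoods of the trivial excursion. A \emph{test functional} is a bounded continuous function on $\E$ which vanishes on some $N_\eps$. We write $X^{(t)}$ for the excursion $X$ of the rescaled process $Z^{(t)}$. Under (A) its lifetime is finite, by Theorem \ref{th2}.

\begin{theorem}\label{th4}
There is a unique measure $\n$ on $\E$, depending only on $S$ and not charging the trivial excursion, such that
$$\lim_{t\to\infty}\frac{\Esp_z\,F(X^{(t)})}{p(t)}=h(z)\,\n(F)$$
for every $L$ satisfying {\rm(A)}, every $z\in H$ and every test functional $F$. Under $\n$ the path starts from $(0,0)$. At positive times it is Markovian, with the transitions of the stable Kolmogorov process stopped at $\zeta$. Its entrance law is
$$\n(\omega_s\in\cdot\,,\zeta>s)=\nu_s:=s^{-\theta}\,\pi\circ(\Lambda_s^*)^{-1},\qquad s>0 .$$
\end{theorem}

For $L=S$, scaling and Theorem \ref{th2} turn this into a limit as the starting point tends to the origin.

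\begin{corollary}
For every $(x,u)\in H$ and every test functional $F$,
$$\lim_{\eps\to0}\eps^{-\alpha\theta}\,\Esp^*_{\eps^{1+\alpha}x,\,\eps u}\,F(X)=\frac{h^*(x,u)}{\pi(h^*)}\,\n(F).$$
\end{corollary}

For $\alpha=2$ we have $\alpha\theta=1/2$. The point $(1,0)$ then gives the normalization $x^{-1/6}$ of \cite{Bertoin}, and the point $(0,1)$ gives the normalization $u^{-1/2}$ of \cite[Theorem 2]{Jacob}, where the ratio of the two limits is also computed. In that case $\n$ is It\^o's measure of the reflected Langevin process. We do not study the reflected process for $\alpha<2$.

Theorems \ref{th1} and \ref{th4} together describe the long stationary excursions which have a bounded speed at one of their two ends.

\begin{corollary}
Assume {\rm(A)}. For $R>0$ and every test functional $F$, the quantities
$$\frac{Q_{ex}[F(X^{(t)});\,0<W_0<R]}{p(t)}\qquad\text{and}\qquad\frac{Q_{ex}[F(\widehat X^{(t)});\,-R<W_\zeta<0]}{p(t)}$$
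both converge to $\n(F)\int_0^Ru\,h(0,u)\,du$.
\end{corollary}

\begin{proof}
By Theorem \ref{th1}, both are equal to $\int_0^Ru\,\Esp_{0,u}F(X^{(t)})\,du/p(t)$. Dominated convergence applies, by \eqref{mass} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Uniqueness is clear. Put $\mu_t^z=\Prob_z(X^{(t)}\in\cdot\,)/p(t)$.

$\bullet$ We first deal with times larger than a fixed $s>0$. On $\{\zeta>s\}$ define $\Phi_s(\omega,\zeta)=(\omega_{\cdot\vee s},\zeta)$. By Theorem \ref{th2}, $\mu_t^z(\omega_s\in\cdot\,,\zeta>s)$ converges weakly to $h(z)\nu_s$. Let $\n_s$ be the law of the stable Kolmogorov process started at time $s$ with the finite measure $\nu_s$, stopped at $\zeta$, and constant before time $s$. By the Markov property and Lemma \ref{cont},
\begin{equation}\label{after}
\mu_t^z(\Phi_s\in\cdot\,,\zeta>s)\longrightarrow h(z)\,\n_s\qquad\text{weakly.}
\end{equation}
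Take $z=(1,0)$ and evaluate at a time $s'>s$. We get $\n_s(\omega_{s'}\in\cdot\,,\zeta>s')=\nu_{s'}$, so $(\nu_s)$ is an entrance law. Apply Kolmogorov's extension theorem on each of the sets $\{\zeta>s\}$, which have finite mass. This yields a measure $\n$ on c\`adl\`ag paths indexed by $(0,\infty)$, with $\zeta>0$, such that $\n(\Phi_s\in\cdot\,,\zeta>s)=\n_s$ for every $s$.

\medskip
$\bullet$ We next deal with small times. For $\eta\in(0,1)$, let $B_{s,\eta}$ be the open set $\{\sup_{0<v<s}|\omega_v|>\eta\}$. Choose $0<\delta<\eta^\alpha$. For large $t$, the inequality $\sz w\le\delta t$ implies $|\Lambda_t^{-1}w|\le\eta$. Apply \eqref{tail} with time $st$ and $r=\delta t$. For bounded $K\subset H$ and $s\le\delta/C_0$, we obtain
\begin{equation}\label{before}
\limsup_{t\to\infty}\,\sup_{z\in K}\mu_t^z(B_{s,\eta})\le C_{K,\eta}\,s^{1-\theta}.
\end{equation}
If $s\le\eps$, then $N_\eps^c\subset B_{s,\eps}\cup\{\zeta\ge s\}$. Together with \eqref{up}, this gives
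\begin{equation}\label{mass}
\limsup_{t\to\infty}\,\sup_{z\in K}\mu_t^z(N_\eps^c)<\infty .
\end{equation}
By \eqref{after} and \eqref{before}, $\n_{s'}(B_{s,\eta})\le C_\eta s^{1-\theta}$ for $s'<s$. Letting $s'\downarrow0$ gives $\n(B_{s,\eta})\le C_\eta s^{1-\theta}$. Hence $\omega_{0+}=(0,0)$, $\n$-almost everywhere. So $\n$ is a measure on $\E$, and $\n(N_\eps^c)<\infty$.

\medskip
$\bullet$ Let $F$ be bounded, Lipschitz and zero on $N_\eps$, and let $s,\eta<\eps$. Outside $N_\eps\cup B_{2s,\eta}$ we have $\zeta>s$, and $\Phi_s$ moves the excursion by at most $2\eta$. Therefore
$$|F-\un_{\{\zeta>s\}}F\circ\Phi_s|\le2\|F\|_\infty\un_{B_{2s,\eta}}+2\eta\,\mathrm{Lip}(F)\,\un_{N_\eps^c}.$$
Integrate with respect to $\mu_t^z$ and to $\n$. Let $t\to\infty$, then $s\to0$, then $\eta\to0$. By \eqref{after}, \eqref{before} and \eqref{mass}, we get $\mu_t^z(F)\to h(z)\n(F)$.

It follows that $\chi\mu_t^z\to h(z)\chi\n$ weakly for every nonnegative Lipschitz test functional $\chi$. Choosing $\chi=1$ outside $N_\eps$ gives the result for all test functionals.
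\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cont}]
We work first under $\Prob_z^*$. The time $\zeta$ is finite by \eqref{PS}, scaling and monotonicity when $u\le0$. The case $u>0$ reduces to this one at the first time $W$ becomes negative, which is finite because $S$ oscillates. For $T>0$, $Y_T$ is a nondegenerate stable variable, so $\zeta$ has no atom at $T$.

By scaling, $\Prob(A_t^*<0)$ is a positive constant. By Blumenthal's law, $A^*$ takes negative values at arbitrarily small times. In particular $\zeta=0$ if $x=0$ and $u\le0$.

If $x>0$, the hitting times of the levels $1/n$ announce $\zeta$. By quasi-left-continuity, $W_\zeta=W_{\zeta-}\le0$. The same holds if $x=0<u$, by the Markov property at small times. In all cases, the strong Markov property shows that $Y$ takes negative values immediately after $\zeta$.

We may assume that $L^{(t_n)}\to S$ almost surely. Then the rescaled velocities converge in $J_1$, and the rescaled positions converge locally uniformly. Let $\zeta_n$ be the rescaled lifetimes. The previous paragraph gives $\limsup\zeta_n\le\zeta$. The inequality $\liminf\zeta_n\ge\zeta$ is trivial if $\zeta=0$, and follows from uniform convergence if $x>0$. If $x=0<u$, there is $\eps>0$ such that the rescaled velocities exceed $u/2$ on $[0,\eps]$ for large $n$. So $\zeta_n>\eps$, and uniform convergence applies after time $\eps$.
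\end{proof}

\begin{proof}[Proof of Lemma \ref{bounds}]
$\bullet$ Since $\rho>0$, we have $\Prob(L_\eps>0)>0$ for every $\eps>0$. Given $y>0$, choose $\eps$ with $\Prob(\inf_{[0,\eps]}L>-y)>0$. By Harris' inequality, these two events occur together with positive probability. Repeating this on successive intervals, we get $\Prob(\inf_{[0,t]}L>-y)>0$ for all $t$. Hence $D$ contains every nonzero $z\ge(0,0)$.

Choose $t_0\ge1$ with $\Prob(L_{t_0}>1)>0$, and let $0<v<1/(2t_0)$. By Harris' inequality, the event $\{\inf_{[0,t_0]}L>-1/(2t_0),\ L_{t_0}>1\}$ has positive probability. On it, the process started from $(1,-v)$ survives up to time $t_0$ and has $W_{t_0}>0$. So $(1,-v)\in D$.

Put $c_0=\frac12\Prob(A_1^*>1,S_1>1)>0$. For each $z\in H$, (A) gives $\Prob_z(Z_s\ge e_s)\ge c_0$ for large $s$. By Harris' inequality, $\Prob_z(\zeta>s,Z_s\ge e_s)\ge c_0q(z,s)$, which is the second half of \eqref{sep}. The Markov property and monotonicity then give, for large $s$ and all $t\ge0$,
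\begin{equation}\label{super}
q(z,t)\ge q(z,s+t)\ge c_0\,q(z,s)\,q(e_s,t).
\end{equation}
Fixing $s$ with $e_s\ge(1,0)$ gives the first half of \eqref{sep}.

\medskip
$\bullet$ By Harris' inequality, \eqref{PS} and scaling, we can fix $k$ so large that
$$\Prob^*_{1,1}\big(\zeta>k-1,\ Z_{k-1}>e_k^*\big)\ge ck^{-\theta}>k^{-\beta},$$
where the inequality on $Z_{k-1}$ is strict in both coordinates. By Lemma \ref{cont}, for all large $s$,
$$\Prob_{e_s}\big(\zeta>(k-1)s,\ Z_{(k-1)s}\ge e_{ks}\big)\ge k^{-\beta}.$$
Iterating, $q(e_s,(k^n-1)s)\ge k^{-n\beta}$. So \eqref{super} gives $p(k^ns)\ge c_0k^{-n\beta}p(s)$. This proves \eqref{low} for large $s$. Since $p$ is positive and nonincreasing, it holds for all $s\ge1$.

With $z=(1,0)$, \eqref{super} also gives $q(e_s,t)\le Cp(t)/p(s)$ for large $s$, and then for all $s\ge1$ by monotonicity. Apply this at $s\vee\sz z$ and use \eqref{low} to obtain \eqref{up}.

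\medskip
$\bullet$ Let $f:\Real\to[0,1]$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. The laws of $L_1^{(r)}$, $r\ge1$, form a relatively compact family. Their drifts, their Gaussian coefficients and the integrals of $1\wedge y^2$ against their L\'evy measures are therefore bounded \cite[Theorem 8.7]{Sato}. So the generator of $L^{(r)}$ applied to $f$ is bounded uniformly in $r\ge1$. Equivalently, the generator of $L$ applied to $f(\cdot/a(r))$ is bounded by $C/r$.

Let $\sigma=\inf\{v:|W_v|>a(r)\}$. If $|u|\le a(r)/2$ and $\tau$ is a bounded stopping time, Dynkin's formula gives
\begin{equation}\label{dynkin}
\Prob_z(\sigma\le\tau)\le\Esp_zf\big(W_{\sigma\wedge\tau}/a(r)\big)\le\frac Cr\,\Esp_z\tau .
\end{equation}
The case $u=0$, $\tau=t$ is \eqref{free}.

Choose $C_0\ge2$ such that $a(C_0t)\ge2a(t)$ for all $t\ge1$. Let $\sz z\le s\le t$ and $r\ge C_0t$. By \eqref{up}, \eqref{low} and $\beta<1$,
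$$\Esp_z(\zeta\wedge t)\le\frac C{p(s)}\int_0^tp(v)\,dv\le C\,t\,\frac{p(t)}{p(s)}.$$
If $\sigma>\zeta\wedge t$, then for $v\le\zeta\wedge t$ we have $|W_v|\le a(r)$ and $|Y_v|\le sa(s)+ta(r)\le ra(r)$. That is, $\sz{Z_v}\le r$. So \eqref{dynkin} with $\tau=\zeta\wedge t$ proves \eqref{tail}. Finally \eqref{mom} follows by integrating \eqref{tail} in $r$, since $\gamma<1$, and by using \eqref{up} on $\{\sz{Z_t}\le C_0t\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
$\bullet$ We start with a concentration bound. For large $m$, every $r\ge m$, every affine function $\varphi$ and every interval $I$ of length at most $8ra(m)$, we claim that
\begin{equation}\label{anti}
\Prob\Big(\min_{[r,3r]}(\varphi+A)\in I\Big)\le C\sqrt{m/r}.
\end{equation}
We use a Bernoulli decomposition and Sperner's theorem, a method which goes back to Erd\H{o}s, Kolmogorov and Rogozin and is developed for monotone functions in \cite{AGKW}. Let $N=\lfloor r/(2m)\rfloor$, and for $1\le i\le N$ put
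$$\xi_i=L_{im}-L_{(i-1)m},\qquad J_i=\int_{(i-1)m}^{im}(L_y-L_{(i-1)m})\,dy .$$
For $v\ge r$,
$$A_v=\sum_{i=1}^N\big(J_i+(v-im)\xi_i\big)+\int_{Nm}^v(L_y-L_{Nm})\,dy .$$
The pairs $(J_i,\xi_i)$ are i.i.d.\ and independent of the last term. By (A) and the support property, there is $c_1\in(0,\frac12)$ such that, for large $m$, each of the events $\{J_1\ge0,\xi_1\ge a(m)\}$ and $\{J_1\le0,\xi_1\le0\}$ has probability at least $c_1$. The law of a pair is then $c_1\mu^++c_1\mu^-+(1-2c_1)\mu^0$, where $\mu^\pm$ are the two conditional laws and $\mu^0$ is a probability measure.

We can thus sample the pairs as follows. Declare each index active with probability $2c_1$. For an inactive index, draw from $\mu^0$. For an active index, draw one value from each of $\mu^+$ and $\mu^-$, and select one of the two by a fair sign. Condition on everything except the signs, and let $N'$ be the number of active indices.

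Changing one sign from $-$ to $+$ raises the minimum in \eqref{anti} by at least $ra(m)/2$. The sign vectors for which this minimum lies in a given interval of length less than $ra(m)/2$ therefore form an antichain. By Sperner's theorem, their probability is at most
$$2^{-N'}\binom{N'}{\lfloor N'/2\rfloor}\le(N'+1)^{-1/2}.$$
Seventeen such intervals cover $I$. Since $N'$ is binomial, $\Esp(N'+1)^{-1}\le(2c_1(N+1))^{-1}\le m/(c_1r)$. Jensen's inequality now gives \eqref{anti}.

\medskip
$\bullet$ We make two reductions. Choose $R\ge1$ such that $\sz{\Lambda_sz}\le Rs$ for all $z\in K$ and $s\ge1$. For $t\ge Rs$, there is $s'\in[Rs,2Rs)$ of the form $2^{-n}t$ with $n\ge0$. The map $\Lambda_{s'}^{-1}\Lambda_s$ does not increase distances and sends $K$ into $[0,1]\times[-1,1]$. Also $p(s')\ge c(2R)^{-\beta}p(s)$. So we may assume that $K=[0,1]\times[-1,1]$ and $t=2^ns$. Replacing $z,z'$ by their coordinatewise minimum and maximum, we may also assume that $z\le z'$.

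Write $Z,\zeta$ and $Z',\zeta'$ for the processes and lifetimes started from $\Lambda_sz$ and $\Lambda_sz'$. We must bound $\Prob(\zeta\le t<\zeta')$. Put $r_k=2^ks$ and
$$B_0=\{\zeta\le s<\zeta'\},\qquad B_k=\{r_{k-1}<\zeta\le r_k<\zeta'\}\quad(1\le k\le n).$$
Let $\kappa=1-\beta/\gamma$. We have
\begin{equation}\label{holder}
\Prob(B_k,\zeta'>t)\le C\,\frac{p(t)}{p(r_k)}\,\Esp\big[(1+\sz{Z'_{r_k}}/r_k)^\beta;B_k\big]\le C\,\frac{p(t)}{p(s)}\Big(\frac{p(s)}{p(r_k)}\Prob(B_k)\Big)^\kappa .
\end{equation}
The first inequality is trivial for $k=n$. For $k<n$ it follows from the Markov property, \eqref{up} and $p(t-r_k)\le p(t/2)\le Cp(t)$. The second follows from H\"older's inequality and \eqref{mom}.

\medskip
$\bullet$ Fix $\delta\in(0,\frac14)$, put $m=\delta s$, and take $\eta<\delta^{1+1/\alpha}$. For large $s$ we have $\Lambda_s(z'-z)\le e_m$, so that $0\le Y'_v-Y_v\le(m+v)a(m)$ for all $v\ge0$. On $B_k$ with $k\ge1$, taking $v=\zeta$ gives
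$$0<\min_{[r_k/2,\,r_k]}Y'\le2r_k\,a(m).$$
Apply the Markov property at time $r_k/4$, then \eqref{anti} with $r=r_k/4$, then \eqref{up} and \eqref{low}:
$$\Prob(B_k)\le C\sqrt{m/r_k}\;\Prob(\zeta'>r_k/4)\le C\sqrt{\delta2^{-k}}\;\frac{p(r_k)}{p(s)} .$$
Summing \eqref{holder} over $k$, we obtain
$$\Prob(\zeta\le t<\zeta')\le C\,\frac{p(t)}{p(s)}\big(\Prob(B_0)^\kappa+\delta^{\kappa/2}\big),$$
with $C$ independent of $\delta$, $s$ and $t$. Finally $\Prob(B_0)=q(\Lambda_sz',s)-q(\Lambda_sz,s)$. By Lemma \ref{cont}, this converges uniformly on $K^2$ to $q^*(z',1)-q^*(z,1)$, and $q^*(\cdot,1)$ is continuous. It suffices to choose $\delta$ small, then $\eta$ small, and then $s_0$ large.
\end{proof}

\end{document}
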